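\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1][Proof.]{\medskip\noindent{\bf #1}}{\hfill\rule{.5em}{1em}\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{A converse to the Grove--Ziller theorem for generic slopes}
\author{Claude}
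\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cohomogeneity one disk bundle can be closed up by a disk bundle of rank two in many ways, parametrized by the slope of a circle in a torus. We determine, for generic slopes, which of the resulting closed manifolds carry an invariant metric of nonnegative sectional curvature, provided that the slice representation is the standard one of $SO(n)$, $n\geq 6$. The acting group, the embedding of the isotropy group and the metric are arbitrary. Such a metric exists if and only if the torus can be moved so as to normalize the isotropy group, and then it exists for every slope. The same holds for complex and quaternionic slices under a condition on the isotropy representation.
\end{abstract}

\section{Introduction}

A closed manifold on which a compact Lie group $G$ acts with an interval as orbit space is a union of two homogeneous disk bundles. K.~Grove and W.~Ziller showed that it has an invariant metric of nonnegative curvature if both bundles have rank two, and conjectured that the assumption on the ranks is unnecessary (\cite{GZ}). This was disproved by Grove, Verdiani, Wilking and Ziller (\cite{GVWZ}), and the problem became to decide which of these manifolds do carry such a metric (\cite{Z}).

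The theorem of \cite{GZ} gives so many examples because a bundle of rank two depends on the choice of a circle. Fix one half
\[
G\times_K V\longrightarrow G/K,
\]
where $K\subset G$ acts transitively on the unit sphere of $V$ with isotropy group $H$. Let $Q$ be an $\Ad$-invariant inner product on $\fg$, and let $T$ be a maximal torus of $N(H)/H$, whose Lie algebra $\ft$ we regard as a subspace of $\fh^\perp$. We call a primitive element $Z$ of the lattice $\{Z\in\ft\mid \exp(2\pi Z)\in H\}$ a {\em slope}. It determines a group $K_Z:=\exp(\R Z)H$ with $K_Z/H=S^1$, and a closed manifold
\[
M_Z:=(G\times_{K_Z}D^2)\ \cup_{G/H}\ (G\times_K D(V)).
\]
Every closed simply connected cohomogeneity one manifold with singular orbits of codimension $2$ and $\dim V\geq3$ has this form.

If $\dim V=2$, then all $M_Z$ are nonnegatively curved. They also are whenever $G\times_KV$ has an invariant nonnegatively curved metric with normal homogeneous collar. L.~Schwachh\"ofer and K.~Tapp proved that for essentially non-trivial bundles this forces $\dim V\in\{2,3,4,6,8\}$ (\cite{ST}). Their result leaves open whether other collars, or metrics which have no collar at all, lead to new families in higher rank. The obstructions to {\em arbitrary} invariant metrics in \cite{GVWZ}, \cite{He}, \cite{HR} and \cite{VZ2} concern particular families of group diagrams. In this article we answer the question for arbitrary $G$ and almost all slopes.

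We shall assume that
\begin{enumerate}
\item[(A)] $V=\F^n$ with $\F\in\{\R,\mathbb C,\mathbb H\}$ and $n\geq6$, and $K$ has a connected normal subgroup $K_0$ which acts on $V$ with finite kernel as $SO(n)$, $SU(n)$ or $Sp(n)$, respectively;
\item[(B)] if $\F\neq\R$, then $\fg/\fk$ and $\so(V)$ have no non-trivial irreducible $K_0$-summand in common.
\end{enumerate}
Thus for real slices there is no condition on the inclusion $K\subset G$.

Let $\Delta\subset\ft^*$ be the set of weights of $\ft$ on $\fg$, including $0$, so that the eigenvalues of $\ad Z$ are the numbers $i\alpha(Z)$, $\alpha\in\Delta$.

\begin{df}\label{df:generic}
A slope $Z$ is {\em generic} if $|\alpha(Z)+\beta(Z)|>1$ for all $\alpha,\beta\in\Delta$ with $\alpha+\beta\neq0$, and $Q(Z,\cdot)|_\ft$ is not a multiple of an element of $\Delta$.
\end{df}

The remaining slopes lie in finitely many slabs and lines. Hence the generic ones have density one as soon as there are infinitely many slopes, that is, as soon as $\dim T\geq2$.

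\begin{thm}\label{thm:main}
Suppose that $H\subset K\subset G$ satisfies (A) and (B), and let $Z$ be a generic slope. Then the following are equivalent.
\begin{enumerate}
\item $M_Z$ admits a smooth $G$-invariant metric of nonnegative sectional curvature.
\item Some maximal torus of $N(H)/H$ normalizes $K$.
\item For every slope $Z'$, we have $M_{Z'}=G\times_LF$, where $K$ is normal in $L$, $\dim L/K\leq1$, and $F$ is a nonnegatively curved $L$-manifold obtained by glueing two disk bundles with normal homogeneous collars.
\end{enumerate}
\end{thm}

So either all manifolds $M_Z$ are nonnegatively curved or almost none of them is, and in the first case the construction of \cite{ST} already accounts for them. In particular, if $\dim G/K>1$, then no generic $M_Z$ is both primitive and nonnegatively curved. The second condition only compares the ranks of two groups, and is easy to check. For instance:

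\begin{cor}\label{cor:unitary}
Let $K=SO(n)$, $n\geq6$, be embedded in $G=U(N)$ by an arbitrary faithful representation, let $H=SO(n-1)$, and let $Z$ be generic. If $n$ is odd, then $M_Z$ admits no invariant metric of nonnegative curvature. If $n$ is even, then it admits one if and only if every irreducible summand of $\mathbb C^N$ has a highest weight of the form $(k,\ldots,k,\pm k)$.
\end{cor}

The bound in Definition~\ref{df:generic} cannot be lowered. The Brieskorn variety $z_0^d+z_1^2+\ldots+z_{n+1}^2=0$, $|z|=1$, is a manifold $M_Z$ with $G=SO(2)\times SO(n+1)$ and $V=\R^n$ for which the second condition fails. Here the weights take the values $0$ and $\pm d/2$ on $Z$. Thus $Z$ is generic precisely for $d\geq3$, and we recover \cite[Theorem A]{GVWZ} in dimensions $2n+1\geq13$. For $d\leq 2$, invariant metrics of nonnegative curvature do exist.

Theorem~\ref{thm:main} is not a full solution of the problem posed in \cite{Z}. It does not treat non-generic slopes, small slices, the complex and quaternionic slices excluded by (B), or manifolds without an orbit of codimension two. Nor does it concern non-invariant metrics, which can behave differently (\cite{CDNZ}).

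The general plan of the proof is that of \cite{GVWZ}: one reduces the variation of the metric to a single function $w$ and bounds $w'/w$ from both sides. A bound of this kind is also the basis of \cite[Theorem 3.1]{ST}. In both places the relevant planes come from commuting vectors, and the metric at which $w$ vanishes is known explicitly in the required directions. For general $G$ it is not, and this is the main difficulty. We overcome it in Proposition~\ref{prop:rigid}, where the Jacobi identity shows that the symmetries inherited from the two singular orbits are compatible. We can then produce flat planes by conjugation, using an exact version of the infinitesimal deformation in \cite[Proposition 5.1]{ST}. No classification of subgroups is needed.

\section{Construction of metrics}\label{sec:construction}

We first fix the notation. Superscripts denote spaces of fixed vectors. We have the $Q$-orthogonal decompositions
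\[
\fk=\fh\oplus\fm,\qquad \fg=\fk\oplus\fs,\qquad \fp:=\fm\oplus\fs .
\]
The space $\fp^H$ is a subalgebra, which we identify with the Lie algebra of $N(H)/H$. Let $e_0,\ldots,e_{n-1}$ be the standard basis of $\F^n$, where $H$ is the stabilizer of $e_0$, and put $H_0:=H\cap K_0$. Then there are orthogonal decompositions
\[
\fg=\fg^{H_0}\oplus\fh_0\oplus\fn,\qquad \fp=\fp^{H_0}\oplus\fn,\qquad \fm=\fm^{H_0}\oplus\fm_1,
\]
where $\fm_1\cong\F^{n-1}$ lies in $\fk_0\cap\fn$ and is $H_0$-irreducible. We write $X\mapsto\bar X$ for the orthogonal projection $\fg\to\fm_1$.

Let $u_j\in\fm_1$ be the infinitesimal rotation taking $e_0$ to $e_j$, and scale $Q$ so that $|u_j|=1$. The element $\sigma:=\exp(\pi u_1)$ maps $e_0$ to $-e_0$. Hence it normalizes $H$ and acts as an involution on $\fp^H$. We call its eigenvectors for the eigenvalues $1$ and $-1$ {\em even} and {\em odd}.

We use the following result, \cite[Theorem 2.1]{ST}. If a triple $H\subset K\subset G$ as in the introduction satisfies
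\begin{equation}\label{eq:ST}
|X_\fm\wedge Y_\fm|\leq C\,|[X,Y]|\qquad\mbox{for some $C>0$ and all }X,Y\in\fp,
\end{equation}
then $G\times_KV$ has an invariant metric of nonnegative curvature which outside a compact set is the product of an interval and $(G/H,Q)$.

\begin{prop}\label{prop:sufficient}
In Theorem~\ref{thm:main}, the second statement implies the third, and the third implies the first.
\end{prop}

\begin{proof}
Conjugating $K_{Z'}$ by an element of the identity component of $N(H)$ does not change the $G$-manifold $M_{Z'}$. So we may assume that $\exp(\R Z')$ normalizes $K$. Then $L:=K_{Z'}K$ is a compact group, and $M_{Z'}=G\times_LF$, where $F$ is given by the diagram $H\subset\{K_{Z'},K\}\subset L$.

The orthogonal complement of $\fk$ in the Lie algebra of $L$ is an ideal of dimension at most one, and so it is central. Therefore $[X,Y]=[X_\fm,Y_\fm]$ for the triple $H\subset K\subset L$, and (\ref{eq:ST}) holds because the normal homogeneous sphere $K/H$ is positively curved (\cite{Ber}). For $H\subset K_{Z'}\subset L$, the left side of (\ref{eq:ST}) vanishes. Thus both halves of $F$ have the collar $(L/H,Q)$ and can be glued. Finally, $G\times_LF$ is nonnegatively curved by O'Neill's formula.
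\end{proof}

\section{The metric along a normal geodesic}\label{sec:geodesic}

From now on we assume that (A) and (B) hold, that $Z$ is generic, and that $M_Z$ carries an invariant metric of nonnegative curvature. Let $c:[0,l]\to M_Z$ be a shortest unit speed geodesic from the orbit $B_-$ of codimension two to the other singular orbit $B_+$. We can arrange that the stabilizer is $K$ at $c(l)$ and $H$ in the interior, and that $c'(l)=-e_0$. The stabilizer of $c(0)$ is then conjugate to $K_Z$ under $N(H)$. Conjugating $T$ and $Z$ affects neither genericity nor the second statement of Theorem~\ref{thm:main}, so we assume that it equals $K_Z$.

For $0<t<l$, define $P_t:\fp\to\fp$ by $\langle x^*,y^*\rangle_{c(t)}=Q(P_tx,y)$, where $x^*$ is the action field of $x$. We work with the inverse $C_t:=P_t^{-1}$. It is symmetric and $H$-equivariant, and so preserves $\fn$ and $\fp^H$. In the same way, the metrics of $B_-$ and $B_+$ have inverses
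\[
C^-:\fp\cap Z^\perp\to\fp\cap Z^\perp,\qquad C^+:\fs\to\fs .
\]

We recall how $C_t$ behaves at the end points. For $x\in\fg$, let $\Lambda(x)\in\so(V)$ be the normal component of $\nabla x^*$ at $c(l)$. The map $\Lambda$ is $K$-equivariant and extends the slice representation. If $r=l-t$, then Taylor expansion of the action fields gives, for $u,u'\in\fm$ and $x\in\fs$,
\[
Q(P_tu,u')=r^2\langle\Lambda(u)e_0,\Lambda(u')e_0\rangle+O(r^4),\quad
Q(P_tu,x)=r^2\langle\Lambda(u)e_0,\Lambda(x)e_0\rangle+O(r^3).
\]
Inverting the block matrix, we see that for $X\in\fs$ the curve $C_tX$ is smooth up to $t=l$, and that
\begin{equation}\label{eq:end+}
C_lX=x-u,\quad\mbox{where } x=C^+X,\ u\in\fm\ \mbox{ and }\ \Lambda(u)e_0=\Lambda(x)e_0 .
\end{equation}
Moreover, $Q(C_l'X,X)=2\langle II(x,x),c'(l)\rangle$, where $II$ is the second fundamental form of $B_+$. The same statements hold at $B_-$. Since $Z$ rotates the slice with unit speed, they give
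\begin{equation}\label{eq:end-}
C_t=t^{-2}Q(\cdot,Z)Z+(\mbox{a term smooth on }[0,l)),
\end{equation}
and $C_0X=C^-X-\varphi(C^-X)Z$ for $X\perp Z$, where $\varphi$ is a $K_Z$-invariant linear form on $\fg$.

Genericity has two immediate consequences. No weight of $Z$ on $S^2\fg$ equals $\pm1$, so $B_-$ is totally geodesic. Distinct weights take distinct values on $Z$, so $C^-$, which commutes with $\ad Z$, commutes with $\ad\ft$.

\begin{lem}\label{lem:w}
The image of $C_t'$ lies in $\fm+\R Z+\R\,\sigma Z$. For $X\in\fn$ we have
\[
C_tX=C^-X+w(t)\bar X,
\]
where $w$ is smooth and convex on $[0,l)$, $w(0)=w'(0)=0$, and $w(t)\to\infty$ as $t\to l$.
\end{lem}

\begin{proof}
This is a form of the rigidity used in \cite[Lemma 2.1]{GVWZ} and \cite{VZ1}. For $X\in\fp$ put $E:=(C_tX)^*$ along $c$, and $f_X:=\langle E,E\rangle=Q(C_tX,X)$. Let $\mathcal S$ be the shape operator of the orbits, so that $(y^*)'=\mathcal Sy^*$. Since $\langle E,y^*\rangle=Q(X,y)$ is constant, $E'=-\mathcal SE$. The Riccati equation now gives
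\[
f_X''=2\langle \mathrm{Rm}(E,c')c',E\rangle+6\langle \mathcal SE,\mathcal SE\rangle\geq0 .
\]
If $f_X$ is constant, then $\mathcal SE=0$, which means that $C_t'X=0$.

If $X\perp Z$, then $f_X'(0)=0$, as $B_-$ is totally geodesic. Let $X\in\fs$ be orthogonal to $Z$ and $\sigma Z$. By convexity, $f_X'(l)\geq0$ and $f_{\sigma X}'(l)\geq0$. As $\sigma$ reverses $c'(l)$, these two numbers add up to zero. So $f_X$ is constant, and the first claim follows from the symmetry of $C_t'$.

In particular $C_t'\fn\subset\fm_1$, and by Schur's Lemma $C_t'|_\fn$ is a multiple of the projection onto $\fm_1$. Finally $w=f_{u_1}-f_{u_1}(0)$, and this function is unbounded because $u_1^*$ vanishes at $c(l)$.
\end{proof}

Thus, up to the function $w$, the metric on $\fn$ is the same at both singular orbits. We now record what each of them contributes. Let
\[
\fa:=\{W\in\fp^H\mid \ad W\mbox{ commutes with }C^-\mbox{ on }\fn\}.
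\]
This is a subalgebra of $\fp^H$ containing $\ft$.

\begin{lem}\label{lem:R}
There is a symmetric $K$-equivariant map $R:\fg\to\fg$ with the following properties.
\begin{enumerate}
\item $Q(RX,Y)=Q(C^-X,Y)$ for $X,Y\in\fn$. If $\F\neq\R$, then $R$ is a multiple of the identity on $\fk$.
\item $\fa=\fm^H\oplus(\fa\cap\fs)$, and $\fa$ is invariant under $\sigma$ and under all $C_t$.
\item $\fa\cap\fs$ is invariant under $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda_0:\fs\to\fk_0$ be the component of $\Lambda|_\fs$ in $\fk_0\subset\so(V)$, let $\lambda:=Q(C^-u_1,u_1)$, and define
\[
RX:=C^+X-\Lambda_0C^+X\quad(X\in\fs),\qquad Ru:=\lambda u-C^+\Lambda_0^*u\quad(u\in\fk).
\]
If $\F=\R$, then $\Lambda_0=\Lambda|_\fs$. If $\F\neq\R$, then (B) shows that $\Lambda_0=0$ and that $\Lambda$ vanishes on $\fs\cap\fn$. In either case, for $X\in\fs\cap\fn$ the $\fn$-component of $RX$ is $C_lX$ by (\ref{eq:end+}), and this equals $C^-X$ by Lemma~\ref{lem:w}. Together with the choice of $\lambda$, this proves the first claim.

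Since $R$ is $K$-equivariant, it follows that $\fa$ contains $\fm^H$ and is $\sigma$-invariant. In particular $\sigma Z\in\fa$. Let $\fa'\subset\fs$ be the orthogonal complement of $\fa$ in $\fp^H$. As $\ft\subset\fa$, it is a sum of root spaces of the compact Lie algebra $\fp^H$. These are pairwise inequivalent $\ft$-modules, so $C^-$ preserves $\fa'$. Also $\fa'=[Z,\fa']$, so $\varphi$ vanishes on $\fa'$. By Lemma~\ref{lem:w}, $C_t'$ vanishes on $\fa'$. Therefore $C_t=C^-$ on $\fa'$ for all $t$, and by (\ref{eq:end+}) also $C^+=C^-$ on $\fa'$. Hence $C_t$ preserves $\fa$, and $C^+$ preserves $\fa\cap\fs$.

Finally, $R=C^+$ on $\fs^H$. Indeed, $\Lambda_0=0$ if $\F\neq\R$, and $\fk_0^{H_0}=0$ if $\F=\R$.
\end{proof}

\section{Compatibility of the symmetries}\label{sec:rigid}

The operator $R$ commutes with $\fk$, whereas only its compression to $\fn$ is known to commute with $\fa$. Since $\fk$ does not preserve $\fn$, this says nothing about $[\fk,\fa]$. The discrepancy comes from the normal connection of $B_+$. The next proposition removes it.

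\begin{prop}\label{prop:rigid}
\begin{enumerate}
\item For every $W\in\fa$, the map $\ad W$ commutes with $R$ on $\fh_0\oplus\fn$.
\item Let $W\in\fa\cap\fs$ satisfy $RW=\mu W$ and $[W,\fk_0]\neq0$, and let $\cW\subset\fs$ be the $K_0$-module generated by $W$. Then $(R-\mu)\cW=0$ and $[\cW,(R-\mu)\fk_0]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:R}, it suffices to prove the first claim for $W\in\fa\cap\fs$ with $RW=\mu W$. Put $S:=R-\mu$ and $D:=[\ad W,S]$. Then $S$ vanishes on the $K_0$-module generated by $W$. The map $D$ is symmetric and $H_0$-equivariant. Since $W\in\fa$ and $[W,\fh_0]=0$, we have
\begin{equation}\label{eq:D}
D\fn\subset\fh_0,\qquad D\fh_0\subset\fn .
\end{equation}
So we must show that $D\fh_0=0$. If $\F\neq\R$ this is clear, as $S\fh_0\subset\fh_0$.

Let $\F=\R$. Then $\fh_0\cong\Lambda^2\R^{n-1}$ is irreducible, and by (\ref{eq:D}), $D$ vanishes on every $H_0$-submodule of $\fg$ isomorphic to $\R^{n-1}$ or $S^2_0\R^{n-1}$. If $[W,\fk_0]=0$, then $D$ is $K_0$-equivariant and vanishes on $\fm_1$, hence on $\fk_0$. Otherwise the vectors $z_i:=[u_i,W]$ are non-zero and span a copy of $\R^{n-1}$. As $[u_1,u_2]\in\fh_0$ commutes with $W$, the vector $q:=[u_1,z_2]=[u_2,z_1]$ lies in an equivariant image of $S^2_0\R^{n-1}$. Thus
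\[
Dz_i=D[W,z_i]=Dq=D[W,q]=0 .
\]
Since $S$ commutes with $\ad u_i$, we have $[\ad z_i,S]=[\ad u_i,D]$. Hence for all $\xi\in\fg$,
\[
S[W,\xi]=[W,S\xi]-D\xi,\qquad S[z_i,\xi]=[z_i,S\xi]-[u_i,D\xi]+D[u_i,\xi].
\]
These formulas first give $S[W,z_i]=0$ and $S[z_1,z_2]=0$, and then
\begin{align*}
S[W,[z_1,z_2]]&=-D[z_1,z_2],\\
S[z_1,[W,z_2]]&=D([z_1,z_2]+[W,q])=D[z_1,z_2],\\
S[z_2,[W,z_1]]&=D([z_2,z_1]+[W,q])=-D[z_1,z_2].
\end{align*}
Applying $S$ to the Jacobi identity $[W,[z_1,z_2]]=[z_1,[W,z_2]]-[z_2,[W,z_1]]$, we obtain
\[
3\,D[z_1,z_2]=0 .
\]
Now $[z_1,z_2]\in\fh_0\oplus\fn$. Its $\fh_0$-component is non-zero, because $Q([z_1,z_2],h)=Q([h,z_1],z_2)=|z_2|^2$ for the rotation $h\in\fh_0$ taking $e_1$ to $e_2$. By (\ref{eq:D}), $D$ vanishes on this component, and so on all of $\fh_0$.

For the second claim, we have $[W,Su]=Du=0$ for $u\in\fh_0\oplus\fm_1$. If $\F=\R$, this space is $\fk_0$, and the claim follows by applying $K_0$. If $\F\neq\R$, then $S$ is a scalar on $\fk_0$, and this scalar is zero since $[W,\fm_1]\neq0$.
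\end{proof}

\section{Two curvature estimates}\label{sec:curvature}

Let $X,Y\in\fp$, and let $x,y$ be the representatives of $C_tX,C_tY$ in any $H$-invariant complement of $\fh$. Write $\|\xi\|$ for the length of $\xi^*$ at $c(t)$. By \cite[7.30]{Be} and the Gauss equation, the unnormalized curvature of the plane spanned by $x^*$ and $y^*$ is
\begin{equation}\label{eq:curv}
\begin{split}
k(X,Y)={}&-\tfrac34\|[x,y]\|^2+\tfrac12Q([x,y],[x,Y]+[X,y])+Q(C_tU,U)\\
&-Q(C_t[x,X],[y,Y])-\tfrac14\bigl(Q(C_t'X,X)Q(C_t'Y,Y)-Q(C_t'X,Y)^2\bigr),
\end{split}
\end{equation}
where $U=\frac12([x,Y]-[X,y])$.

Let $\Gamma\subset H_0$ be the preimage of the group of matrices $\mathrm{diag}(1,\pm1,\ldots,\pm1)\in SO(n)$, and let $\chi_j$, $1\leq j\leq n-1$, be the character by which it acts on $e_j$. Denote by $\fg_j$ and $\fg_{ij}$ the subspaces of $\fg$ on which $\Gamma$ acts by $\chi_j$ and $\chi_i\chi_j$. As $n-1\geq5$, no product of at most four distinct $\chi_j$ is trivial. So these spaces are mutually orthogonal and lie in $\fh_0\oplus\fn$, and
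\[
\fk\cap\fg_j=\fm_1\cap\fg_j\cong\F,\qquad \fk\cap\fg_{ij}=\fh_0\cap\fg_{ij}\cong\F .
\]

\begin{df}
A {\em flat pair} consists of vectors $X\in\fn\cap(\fg_1\oplus\fg_{13})$ and $Y\in\fn\cap(\fg_2\oplus\fg_{23})$ with $\bar X\neq0\neq\bar Y$ such that
\begin{equation}\label{eq:flat}
[X,Y]=[X,RY]=[X,R^2Y]=[RX,Y]=[RX,X]=[RY,Y]=0 .
\end{equation}
\end{df}

For $X\in\fn$ with $\bar X\neq0$ we set
\begin{equation}\label{eq:rho}
\rho(X):=\frac{Q([Z,\bar X],X)}{|\bar X|^2}=-\frac{d}{d\theta}\Big|_{\theta=0}\log\bigl|\,\overline{\Ad_{\exp\theta Z}X}\,\bigr| .
\end{equation}

\begin{prop}\label{prop:upper}
If $(X,Y)$ is a flat pair, then $\rho(X)\rho(Y)<0$, the function $w$ is positive on $(0,l)$, and
\[
\limsup_{t\to0}\frac{tw'(t)}{w(t)}\leq2\sqrt{-\rho(X)\rho(Y)} .
\]
\end{prop}

\begin{proof}
Fix $t_1<l$. All estimates will be uniform on $(0,t_1]$. By Lemmas~\ref{lem:w} and~\ref{lem:R}, we may use $x=RX+w\bar X$ and $y=RY+w\bar Y$ in (\ref{eq:curv}). By (\ref{eq:flat}),
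\[
[x,Y]=w[\bar X,Y],\quad [X,y]=w[X,\bar Y],\quad [x,X]=w[\bar X,X],\quad [y,Y]=w[\bar Y,Y].
\]
The vectors $[\bar X,Y]$ and $[X,\bar Y]$ have no $\Gamma$-fixed component, so they are orthogonal to $Z$. By (\ref{eq:end-}), $Q(C_tU,U)=O(w^2)$.

For $h\in\fh$ we have $Q([RX,RY],h)=Q(R[h,X],RY)=Q(h,[X,R^2Y])=0$. Hence $[x,y]_\fh=O(w)$. With $A:=[\bar X,Y]+[X,\bar Y]$, completing the square gives
\[
-\tfrac34\|[x,y]\|^2+\tfrac12wQ([x,y],A)\leq\tfrac1{12}w^2Q(C_tA_\fp,A_\fp)+O(w^2)=O(w^2).
\]
Next, $Q([\bar X,X],Z)=\rho(X)|\bar X|^2$, and likewise for $Y$. Since also $Q(\bar X,\bar Y)=0$, we obtain from (\ref{eq:end-}) and (\ref{eq:curv})
\[
0\leq k(X,Y)\leq O(w^2)-\Bigl(\frac{w^2}{t^2}\rho(X)\rho(Y)+\frac{(w')^2}{4}\Bigr)|\bar X|^2|\bar Y|^2 .
\]
That is, $(w')^2\leq(\kappa-4\rho(X)\rho(Y)t^{-2})\,w^2$ on $(0,t_1]$ for some constant $\kappa$. If $\rho(X)\rho(Y)\geq0$, or if $w$ had a zero in $(0,l)$, then Gronwall's inequality would force $w(t_1)=0$ for all $t_1$ close to $l$. This contradicts Lemma~\ref{lem:w}, and the claims follow.
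\end{proof}

\begin{prop}\label{prop:lower}
Suppose that $\fm^H=0$ and that $w>0$ on $(0,l)$. If $u_1$ has a non-zero component in the real weight space of $0\neq\alpha\in\Delta$, then
\[
\liminf_{t\to0}\frac{tw'(t)}{w(t)}\geq2\alpha(Z)^2 .
\]
\end{prop}

\begin{proof}
Let $p_\alpha$ be the projection onto this weight space and $X:=p_\alpha u_1\in\fn$. Then $\bar X\neq0$. The skew $H_0$-equivariant endomorphisms of $\fm_1$ are the maps $\ad v$ with $v\in\fk_0^{H_0}$, and $\fk_0^{H_0}\cong\fm^{H_0}$ as $H$-modules. Since $\fm^H=0$, the skew $H$-equivariant map $u\mapsto\overline{[Z,p_\alpha u]}$ must vanish. Thus $\overline{[Z,X]}=0$.

By genericity there is $Y\in\ft$ with $\alpha(Y)=0$ and $Q(Y,Z)=1$. We apply (\ref{eq:curv}) with
\[
x=C^-X+w\bar X,\qquad y=C_tY=t^{-2}Z+O(1).
\]
By Lemma~\ref{lem:R}, $y\in\fa$. Put
\[
\zeta:=[X,y],\qquad \eta:=[x,Y]=w[\bar X,Y],\qquad \delta:=[\bar X,y]-\bar\zeta .
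\]
These vectors lie in $\fn$. We have $[x,y]=C^-\zeta+w[\bar X,y]=C_t\zeta+w\delta$ and $U=\frac12(\eta-\zeta)$. In (\ref{eq:curv}), the terms $Q(C_t\zeta,\zeta)$ and $Q(C_t\zeta,\eta)$ cancel, and there remains
\begin{align*}
k(X,Y)={}&-wQ(\zeta,\delta)+\tfrac12wQ(\eta,\delta)+\tfrac14Q(C_t\eta,\eta)-\tfrac34w^2\|\delta\|^2\\
&-Q([x,X],C_t[y,Y])-\tfrac14w'|\bar X|^2Q(C_t'Y,Y).
\end{align*}
As $t\to0$, the second and third terms are $O(w^2t^{-2})$, and the fourth is nonpositive. The vector $[y,Y]\in\fa$ is bounded and orthogonal to $Z$, so $b:=C_t[y,Y]\in\fa$ is bounded. Since $\ad b\circ C^-$ is skew on $\fn$, we have $Q([C^-X,X],b)=0$, and so the fifth term is $O(w)$. Finally, $Q(C_t'Y,Y)=-2t^{-3}+O(1)$ and
\[
Q(\zeta,\delta)=t^{-4}Q([X,Z],[\bar X,Z])+O(t^{-2})=t^{-4}\alpha(Z)^2|\bar X|^2+O(t^{-2}).
\]
Therefore $k(X,Y)\geq0$ implies $(1+O(t^3))\,tw'\geq(2\alpha(Z)^2+O(t^2))\,w$.
\end{proof}

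\section{Manifolds with generic slope}\label{sec:final}

It remains to find flat pairs. Let $W\in\fa\cap\fs$ be an eigenvector of $R$, with eigenvalue $\mu$, which does not centralize $\fk_0$. Let $\cW$ be the $K_0$-module it generates. For $\xi\in\fg$, we denote by $\xi^{av}$ the average of $\xi$ over the circle $\exp(\R u_1)$. Averaging commutes with $\Gamma$.

\begin{lem}\label{lem:start}
\begin{enumerate}
\item If $Y_1\in\cW$ and $b\in\fk_0$ commute with $u_1$, then $X=u_1$ and $Y=Y_1+b$ satisfy (\ref{eq:flat}).
\item If $W$ is odd, then $[u_2,W]^{av}\neq0$. If $W$ is even, then $[u_2,[u_3,W]]^{av}\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ad u_1$ commutes with $R$, we have $[X,R^iY]=0$ and $[X,RX]=0$. With $S=R-\mu$, Proposition~\ref{prop:rigid} gives
\[
[RX,Y]=[Su_1,Y_1]+S[u_1,b]=0,\qquad [RY,Y]=[Sb,Y_1]+S[b,b]=0 .
\]

The $u_j$ generate a subalgebra $\so(n)\subset\fk_0$. The vector $W$ is fixed by $\so(n-1)$ but not by $\so(n)$, as $\fh_0$ and $u_1$ generate $\fk_0$. So each non-zero isotypic component of $W$ generates a copy of the spherical harmonics of some degree $d$ on $S^{n-1}$. It corresponds to the zonal harmonic $p(x_0)$, where $p$ is a polynomial of degree $d$, and $\sigma$ acts on it by $(-1)^d$. Some $d>0$ occurs. Up to sign, the corresponding components of $[u_2,W]$ and $[u_2,[u_3,W]]$ are $x_2p'(x_0)$ and $x_2x_3p''(x_0)$. The claim follows, since a polynomial of even degree in $x_0$ has non-zero average under the rotations of the $(x_0,x_1)$-plane.
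\end{proof}

Put $\fe:=\fg_1\oplus\fg_{13}\oplus\fg_2\oplus\fg_{23}$. An automorphism of $\fg$ which preserves $\fe$ and commutes with $R$ on it preserves the relations (\ref{eq:flat}) for $X,Y\in\fe$. By Proposition~\ref{prop:rigid}, this applies to $\Ad_{\exp a}$ for all $a\in\fa$.

\begin{prop}\label{prop:even}
Every even element of $\fa\cap\fs$ is fixed by $K$.
\end{prop}

\begin{proof}
As $K=K_0H$, we would otherwise find an even eigenvector $W\in\fa\cap\fs$ of $R$ which does not centralize $\fk_0$. Put
\[
A:=[u_3,W]\in\cW\cap\fg_3,\qquad Y_1:=[u_2,A]^{av}\in\cW\cap\fg_{23}.
\]
By Lemma~\ref{lem:start}, $Y_1\neq0$. For $s\in\R$, $v\in\fm_1\cap\fg_3$ and $b\in\fh_0\cap\fg_{23}$, let
\[
g:=\exp(sA+v),\qquad X:=\Ad_gu_1\in\fg_1\oplus\fg_{13},\qquad Y:=\Ad_g(Y_1+b)\in\fg_2\oplus\fg_{23}.
\]
The maps $\ad v$, $\ad u_3$ and $\ad W$ preserve $\fe$ and commute with $R$ on it. Hence so do $\ad A$ and $\Ad_g$. Since $[u_1,b]=0$, Lemma~\ref{lem:start} shows that $X$ and $Y$ satisfy (\ref{eq:flat}).

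They lie in $\fn$ if and only if the vector
\[
(X_\fh,Y_\fh)\in(\fh_0\cap\fg_{13})\times(\fh_0\cap\fg_{23})
\]
vanishes, which it does for $(s,v,b)=0$. Because $[A,u_1]\in\fs$ and $[\fg_3,Y_1]\subset\fg_2$, its differential at $0$ is $(s,v,b)\mapsto([v,u_1],b)$. This is an isomorphism in the variables $(v,b)$. By the implicit function theorem, we obtain a curve of pairs $X_s,Y_s\in\fn$ with $v,b=O(s^2)$. Here $X_s\to u_1$ as $s\to0$, and the $\fg_2$-component of $Y_s$ is $s[A,Y_1]+O(s^2)$, where
\[
Q([A,Y_1],u_2)=Q([u_2,A],Y_1)=|Y_1|^2\neq0 .
\]
Thus $(\Ad_{\exp\theta Z}X_s,\Ad_{\exp\theta Z}Y_s)$ is a flat pair for all sufficiently small $\theta$ and $s\neq0$.

If $[Z,u_1]\in\fm_1$, then $\ad Z$ preserves $\fm_1$, and $\rho$ vanishes identically. Otherwise the function $\theta\mapsto|\overline{\Ad_{\exp\theta Z}u_1}|$ has a strict local maximum at $0$. Then $\theta\mapsto|\overline{\Ad_{\exp\theta Z}X_s}|$ has a local maximum at some $\theta_s$, where $\theta_s\to0$ as $s\to0$. By (\ref{eq:rho}), in both cases there is a flat pair on whose first vector $\rho$ vanishes. This contradicts Proposition~\ref{prop:upper}.
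\end{proof}

\begin{prop}\label{prop:odd}
If $\fm^H=0$, then $Z$ is even.
\end{prop}

\begin{proof}
In this case $Z\in\fa\subset\fs$. If $Z$ is not even, let $W\neq0$ be its component in a joint eigenspace of $R$ and $\sigma$ on which $\sigma=-1$.

We claim that the $K_0$-module generated by $Z-W$ is orthogonal to $\cW$. This is clear for the components of $Z$ in other eigenspaces of $R$. If $W'\in\fp^H$ is even, then $f(g):=Q(\Ad_gW',W)$ is an $H_0$-biinvariant function on $K_0$. So it depends only on the matrix entry $g_{00}$, and hence $f(g)=f(g\sigma)=f(\sigma g)=-f(g)$. This proves the claim.

Let $Y_1:=[u_2,W]^{av}\in\cW\cap\fg_2$ and $v:=\overline{[W,Y_1]}$. Then $Q(v,u_2)=|Y_1|^2\neq0$. Put
\[
X:=\Ad_{\exp\theta W}u_1\in\fg_1,\qquad Y:=\Ad_{\exp\theta W}Y_1\in\fg_2 .
\]
We have $\bar X=u_1+O(\theta^2)$ and $\bar Y=\theta v+O(\theta^2)$. By Lemma~\ref{lem:start}, $(X,Y)$ is a flat pair for small $\theta\neq0$. Using the claim, we compute
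\begin{align*}
\rho(X)&=\theta\,Q([Z,u_1],[W,u_1])+O(\theta^2)=\theta\,|[W,u_1]|^2+O(\theta^2),\\
\rho(Y)&=\frac{Q([Z,v],Y_1)}{\theta|v|^2}+O(1)=\frac{Q([W,v],Y_1)}{\theta|v|^2}+O(1)=-\frac1\theta+O(1).
\end{align*}
Let $a$ be the largest value of $|\alpha(Z)|$ among the weights $\alpha$ in whose weight space $u_1$ has a non-zero component. Then $0<|[W,u_1]|\leq|[Z,u_1]|\leq a$. We let $\theta\to0$ in Proposition~\ref{prop:upper} and compare with Proposition~\ref{prop:lower}:
\[
2a^2\leq\liminf_{t\to0}\frac{tw'}{w}\leq\limsup_{t\to0}\frac{tw'}{w}\leq2\,|[W,u_1]|\leq2a .
\]
So $0<a\leq1$, which contradicts Definition~\ref{df:generic} with $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
By Proposition~\ref{prop:sufficient}, we only have to show that the first statement implies the second.

Suppose that $\fm^H=0$. By Propositions~\ref{prop:even} and~\ref{prop:odd}, $Z$ centralizes $\fk_0$. No non-zero weight vanishes on $Z$, so $\ft$ centralizes $\fk_0$ as well. Hence $T$ normalizes $K=K_0H$.

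Suppose that $\fm^H\neq0$. The group $N_K(H)/H$ has Lie algebra $\fm^H$ and acts simply transitively on the unit sphere of $V^H$. So it is connected, and $\sigma\in\exp(v)H$ for some $v\in\fm^H\subset\fa$. Let $\ft'$ be a maximal abelian subalgebra of $\fa$ containing $v$. As $\ft\subset\fa$, it is the Lie algebra of a maximal torus of $N(H)/H$. All elements of $\ft'$ are even. By Lemma~\ref{lem:R} and Proposition~\ref{prop:even}, each of them is the sum of an element of $\fk$ and a vector fixed by $K$. Thus this torus normalizes $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unitary}.]
Here $\fk^H=0$, so an element of $\fp^H=\fg^H$ normalizes $\fk$ only if it centralizes it. The second condition of Theorem~\ref{thm:main} therefore says that the centralizers of $H$ and $K$ in $U(N)$ have the same rank. These ranks are the numbers of irreducible summands of $\mathbb C^N$ under $H$ and $K$. They agree if and only if every irreducible $SO(n)$-summand remains irreducible under $SO(n-1)$. By the classical branching rule, for odd $n$ this happens only for the trivial representation, and for even $n$ exactly for the highest weights $(k,\ldots,k,\pm k)$.
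\end{proof}

\end{document}
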